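# The expansion of the Jones representation at q = −1 in every genus

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $g\ge2$ and $H=H_1(\Sigma_g;\mathbb Q)$, with intersection form $\omega$. Let $\mathcal H_g$ be the hyperelliptic mapping class group and $\mathcal I$ the kernel of its action on $H$. For $g=2$ these are the full mapping class group and the Torelli group. The surjection $B_{2g+2}\to\mathcal H_g$ sends the generators $\sigma_i$ to the twists about a chain of curves $c_i$.

Write $\pi_\mu$ for the irreducible Hecke algebra representation with diagram $\mu$. Our conventions are that $(\sigma_i-1)(\sigma_i+q)=0$ and that the one-row diagram is trivial. Let $\pi=\pi_{(g+1,g+1)}$, let $N$ be its dimension, and let $m>0$ be the multiplicity of the eigenvalue $-q$ of $\pi(\sigma_i)$. The expanded Jones representation is
$$q=-e^u,\qquad \varphi(\sigma_i)=e^{-mu/N}\pi(\sigma_i).$$
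It has determinant 1. By Lemma 1 below, it is a representation of $\mathcal H_g$ over $R=\mathbb Q[[u]]$ that is trivial on $\mathcal I$ modulo $u$. Put
$$\mathcal F_k=\{f\in\mathcal I:\varphi(f)\equiv1 \bmod u^k\},\qquad L_k=(\mathcal F_k/\mathcal F_{k+1})\otimes\mathbb Q .$$
For $g=2$, setting $u=5h$ recovers Kasahara's expansion [K], up to a sign character trivial on $\mathcal I$. So $\mathcal F_k$ is the filtration of [K, §3].

Let $[2^j]$ be the irreducible $Sp(H)$-module of highest weight $(2,\dots,2,0,\dots,0)$, with $j$ twos. In genus two, $[2]=\Gamma_{2,0}$ and $[2^2]=\Gamma_{0,2}$.

### Best previous results

The following account is from memory, without a literature search.

* For $g=2$, Kasahara [K] proved $L_1=\Gamma_{0,2}$ and the inclusions $L_k\supset\Gamma_{2,0}$ for even $k$ and $L_k\supset\Gamma_{0,2}$ for odd $k$. His 2004 sequel treats the expansion at $q=1$.
* Egsgaard and Jørgensen (2016) identified the degree-zero term in every genus.
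* The density theorems of Freedman–Larsen–Wang, Marin and Kuperberg describe closures of the image over a field. They do not give the individual $L_k$.
* For $g=2$, let $d:\mathcal I\to\mathbb Z$ be the homomorphism sending every separating twist to 1. It is a multiple of Morita's core of the Casson invariant. Kasahara found by computer that $\mathcal Z_{\varphi^{(k)}}=\mathbb Z/d(\mathcal F_{k+1})$ has order 10 for $k=1,2$.
* Let $J_k$ be the Johnson filtration, the kernel of the outer action on $\pi_1/\gamma_{k+1}\pi_1$. In large genus, Hain (1997) showed that the Casson invariant is nonzero on every $J_k$. It takes the value 1 on $J_3$ (Pitsch, 2008) and on $J_4$ (Faes, 2022).

### New results

**Theorem A.** *For all $g\ge2$ and $k\ge1$,*
$$L_k\;\cong\bigoplus_{\substack{1\le j\le\min(g,\,k+1)\\ j\equiv k+1\ (\mathrm{mod}\ 2)}}[2^j].$$
*The graded Lie algebra $\bigoplus_k L_k$ is generated by $L_1$.*

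In genus two, all of Kasahara's inclusions are therefore equalities, and the ranks are $14,10,14,10,\dots$. The proof also determines the bracket, by identifying $\bigoplus L_k$ with an explicit subalgebra of $u\,\mathfrak{sl}_N[u]$. In genus two the upper bound needs only the determinant and unitarity. For $g\ge4$ there is a further constraint, $j\le k+1$.

For the second theorem, embed $\Sigma_g$ in $S^3$ by stabilising the genus-two Heegaard surface away from $c_1,\dots,c_4$. Let $\lambda(f)$ be the Casson invariant of the homology sphere obtained by regluing along $f\in\mathcal I$.

**Theorem B.**

1. *For all $g\ge2$ and $k\ge1$, we have $\lambda(\mathcal F_k\cap J_k)=\mathbb Z$.*
2. *For $g=2$, we have $\mathcal Z_{\varphi^{(k)}}\cong\mathbb Z/10$ for every $k\ge1$.*

Thus no finite truncation of the Jones representation determines the Casson invariant. This answers Kasahara's Problem 6.2 for every truncation. I do not settle it for the untruncated representation, because the elements constructed depend on $k$.

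## 2. Standard facts

Put $n=2g+1$, $B=B_n$ and $K=\ker(B\to Sp(H))$. Let $\operatorname{ex}:B\to\mathbb Z$ be the exponent sum, and let $T_a=(\sigma_1\cdots\sigma_{2a})^{4a+2}\in K$.

**(F1)** (Birman–Hilden.) The image of $B$ in $\mathcal H_g$ is the stabiliser of a Weierstrass point, and the kernel is generated by the central element $T_g$. The group $\mathcal I$ fixes every Weierstrass point, so $K\to\mathcal I$ is onto.

**(F2)** (A'Campo.) The image of $B$ has finite index in $Sp_{2g}(\mathbb Z)$, so it is Zariski dense in $Sp(H)$. Hence, for algebraic $Sp(H)$-modules, $B$-submodules and $B$-maps are $Sp(H)$-submodules and $Sp(H)$-maps.

**(F3)** The Hecke algebra is split semisimple over $\mathbb Q(q)$, and each $\pi_\mu$ is defined over $\mathbb Z[q^{\pm1}]$. A representation defined over this ring decomposes over $\mathbb Q(q)$ as its specialisation at $q=1$ does. In particular, Young's rule and the branching rule hold.

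**(F4)** (Jones [J].) The kernel of $B_{2g+2}\to\mathcal H_g$ acts by scalars under $\pi$.

Let $V$ be the kernel of the contraction $\Lambda^gH\to\Lambda^{g-2}H$. It is absolutely irreducible, with highest weight $(1,\dots,1)$.

## 3. An exterior algebra model

We use the Jordan–Wigner description of the Temperley–Lieb representation, familiar from the XXZ spin chain. Kauffman and Saleur used the related free-fermion model for the Alexander polynomial.

Let $Y=\mathbb Q^n$ with basis $v_1,\dots,v_n$. The Burau matrix $b_i(u)$ acts on $Y\otimes R$ by
$$v_i\mapsto(1-q)v_i+v_{i+1},\qquad v_{i+1}\mapsto qv_i,$$
and fixes the other basis vectors. At $u=0$, the vectors $v_i+v_{i+1}$ transform as the classes of the $c_i$. The vector $\sum v_i$ is fixed, and lies outside their span because $n$ is odd. So at $u=0$ we have $Y\cong H\oplus\mathbb Q$.

Let $p_i$ be the $i$th diagonal matrix unit of $\mathfrak{gl}(Y)$, acting on $\Lambda Y$ as a derivation. It projects onto the monomials containing $v_i$. Define
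$$S(\sigma_i)=\Lambda(b_i(u))\,\exp(-u\,p_ip_{i+1}).\tag{1}$$
Encode monomials as words in $\{0,1\}^n$. Then $S(\sigma_i)$ changes only the letters in positions $i,i+1$, by
$$00\mapsto00,\qquad 11\mapsto11,\qquad 01\mapsto q\cdot10,\qquad 10\mapsto01+(1-q)\cdot10.\tag{2}$$
These are the standard formulas for the Hecke permutation modules. So $S$ is a representation of $B$, and $M_r=\Lambda^rY\otimes R$ deforms the permutation module on $r$-element subsets.

The next lemma is essentially the degree-zero result of Kasahara and Egsgaard–Jørgensen. We prove it in the form we need.

**Lemma 1.** *Up to scaling, $\pi\otimes\mathbb Q((u))$ has a unique $B$-stable $R$-lattice $W$. It embeds as a $B$-submodule of $M_g$ with torsion-free quotient. Moreover $\varphi$ is a representation of $\mathcal H_g$ on $W$, and $W/uW\cong V$.*

*Proof.* The branching rule gives $\pi|_B=\pi_{(g+1,g)}$. Young's rule gives $M_g\cong M_{g-1}\oplus\pi|_B$ over $\mathbb Q((u))$. Let $W$ be the intersection of the lattice $M_g$ with the last summand. The character of $W/uW$ is
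$$\operatorname{ch}\Lambda^gY-\operatorname{ch}\Lambda^{g-1}Y=\operatorname{ch}\Lambda^gH-\operatorname{ch}\Lambda^{g-2}H=\operatorname{ch}V.$$
By (F2), $V$ is an irreducible $B$-module, so $W/uW\cong V$ as $B$-modules.

Any other $B$-stable lattice can be scaled to lie in $W$ but not in $uW$. It then equals $W$, by irreducibility and Nakayama's lemma. A $B_{2g+2}$-stable lattice exists by (F3), so $W$ is one.

Let $\varphi_0$ be the reduction of $\varphi$, and let $\psi$ be the homological action of $B_{2g+2}$ on $V$. Both induce maps $\mathcal H_g\to PGL(V)$. These maps agree on the finite-index normal subgroup fixing all Weierstrass points. So each $\psi(b)^{-1}\varphi_0(b)$ projectively centralises that subgroup, and by density all of $Sp(H)$. Since $Sp(H)$ has no nontrivial characters, Schur's lemma shows that $\psi(b)^{-1}\varphi_0(b)$ is a scalar.

These scalars form a character of $B_{2g+2}$ that is trivial on $\sigma_1$, hence trivial. Thus $\varphi_0=\psi$. Finally, an element of $\ker(B_{2g+2}\to\mathcal H_g)$ acts under $\varphi$ by an $N$th root of unity congruent to 1 modulo $u$, so it acts trivially. ∎

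For $f\in\mathcal F_k$ write $\varphi(f)=1+u^k\delta_k(f)+\cdots$. As in [K, §3], $\delta_k:\mathcal F_k\to\operatorname{End}V$ is an equivariant homomorphism with kernel $\mathcal F_{k+1}$, and group commutators correspond to matrix commutators. We identify $L_k$ with the span of the image of $\delta_k$. It is an $Sp(H)$-submodule by (F2), and $[L_k,L_l]\subset L_{k+l}$.

## 4. The algebra End V

Choose a symplectic basis $x_a,y_a$ of $H$. Let $X_a,X_a^-,Z_a$ be the standard $\mathfrak{sl}_2$-triple of the plane $\langle x_a,y_a\rangle$, acting on $V$. Thus $X_ay_a=x_a$ and $[Z_a,X_a]=2X_a$. Let $E_j\subset\operatorname{End}V$ be the submodule generated by
$$D_j=X_1X_2\cdots X_j\qquad(0\le j\le g).$$
So $E_0$ consists of the scalars and $E_1$ is the image of $\mathfrak{sp}(H)$.

**Lemma 2.** *$E_j\cong[2^j]$, and $\operatorname{End}V=\bigoplus_{j=0}^gE_j$.*

*Proof.* The operator $D_j$ does not kill $y_1\wedge\dots\wedge y_g\in V$, and it has weight $(2^j,0^{g-j})$.

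On $\Lambda H$ we have $X_a=\mathsf w_a\mathsf i_a$, where $\mathsf w_a$ is wedging with $x_a$ and $\mathsf i_a$ is contraction with $\omega(x_a,\cdot)$. These operators all anticommute, so $D_j=\pm\mathsf w_1\cdots\mathsf w_j\,\mathsf i_1\cdots\mathsf i_j$. This expression depends only on $x_1\wedge\dots\wedge x_j$, and does so equivariantly. Hence $D_j$ is fixed by the standard maximal unipotent subgroup, and $E_j\cong[2^j]$.

It remains to show that $\operatorname{End}V\cong V\otimes V$ has at most $g+1$ irreducible summands. We use the formula of Parthasarathy, Ranga Rao and Varadarajan. It says that the multiplicity of $V_\nu$ in $V_\mu\otimes V$ is the dimension of the space of vectors in $V$ of weight $\nu-\mu$ killed by all $e_i^{\langle\mu,\alpha_i^\vee\rangle+1}$.

For $\mu=(1^g)$, such vectors are killed by $e_1,\dots,e_{g-1}$. So the number of summands is at most the number of irreducible $\mathfrak{gl}_g$-summands of $V$.

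Write $H=A\oplus A^*$ with $A$ Lagrangian. By Pieri's rule, $\Lambda^aA\otimes\Lambda^bA^*$ has $\min(a,b)+1$ summands when $a+b\le g$. Subtracting the count for $\Lambda^{g-2}H$ from the count for $\Lambda^gH$ leaves $g+1$. ∎

**Lemma 3.**

* (a) $[E_1,E_j]=E_j$ for $1\le j\le g$.
* (b) $E_{j+1}\subset[E_2,E_j]$ for $1\le j<g$.
* (c) $E_1\subset[E_2,E_2]$.

*Proof.* (a) The module $E_j$ is nontrivial and irreducible.

(b) Permuting indices shows that $X_1X_{j+1}\in E_2$. Bracketing with $X_1^-$ gives $Z_1X_{j+1}\in E_2$. Now $[Z_1X_{j+1},D_j]=2D_{j+1}$.

(c) The $E_j$ are self-dual and pairwise non-isomorphic. They are therefore mutually orthogonal for the trace form, which is nondegenerate on each. By (a),
$$\operatorname{tr}(E_1[E_2,E_2])=\operatorname{tr}([E_1,E_2]E_2)\ne0.$$
So the submodule $[E_2,E_2]$ contains $E_1$. ∎

## 5. Proof of Theorem A

By Lemma 2, $L_k$ is a sum of some of the $E_j$. In Steps 1–3, suppose that $E_j\subset L_k$.

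### Step 1: $j\neq0$

Since $\det\varphi=1$, every element of $L_k$ has trace zero.

### Step 2: $j\equiv k+1 \pmod 2$

This step uses unitarity of Hecke representations, an idea going back to Squier and Wenzl.

Realise $\pi$ over $\mathbb Z[q^{\pm1}]$, and let a bar denote $q\mapsto q^{-1}$, that is, $u\mapsto-u$. The representation $b\mapsto(\overline{\pi(b)}^{\,T})^{-1}$ satisfies the same Hecke relation as $\pi$. At $q=1$ it is the dual of $\pi|_{q=1}$, which is self-dual. By (F3) it is isomorphic to $\pi$. The factor $e^{-mu/N}$ is inverted by the bar, so there is a matrix $Q\ne0$ with
$$\overline{\varphi(b)}^{\,T}Q\,\varphi(b)=Q\quad\text{for all }b.\tag{3}$$

Scale $Q$ so that its entries lie in $R$ and its reduction $Q_0$ is nonzero. Then $Q_0$ is an $Sp(H)$-invariant bilinear form on the irreducible module $V$, so it is nondegenerate.

The map $A\mapsto A^\dagger=Q_0^{-1}A^TQ_0$ is an equivariant anti-automorphism of $\operatorname{End}V$, and $X_a^\dagger=-X_a$. The $X_a$ commute, so $D_j^\dagger=(-1)^jD_j$. Hence $\dagger$ acts on $E_j$ by $(-1)^j$.

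For $f\in\mathcal F_k$, the coefficient of $u^k$ in (3) gives $\delta_k(f)^\dagger=(-1)^{k+1}\delta_k(f)$. Therefore $j\equiv k+1$.

### Step 3: $j\le k+1$

Let $C_s\subset\operatorname{End}(\Lambda^gY)$ be the span of products of at most $s$ elements of $\mathfrak{gl}(Y)$. Then $[C_s,C_t]\subset C_{s+t-1}$. Consequently
$$\mathfrak n=\prod_{i\ge1}u^iC_{i+1}$$
is a Lie algebra. By the Baker–Campbell–Hausdorff formula, $\mathcal U=\exp\mathfrak n$ is a group. It is normalised by $GL(Y)$.

Write $b_i(u)=b_i(0)\exp\xi_i$ with $\xi_i\in u\,\mathfrak{gl}(Y)[[u]]$. Since $p_ip_{i+1}\in C_2$, formula (1) shows that $S(\sigma_i)\in\Lambda^g(b_i(0))\,\mathcal U$ on $M_g$. The group $K$ acts trivially on $Y$ at $u=0$, so $S(K)\subset\mathcal U$.

Let $K(i)$ consist of the elements of $K$ acting trivially on $M_g/u^iM_g$, so that $K(1)=K$. An element of $\mathcal U$ congruent to 1 modulo $u^i$ has the same $u^i$-coefficient as its logarithm. Taking this coefficient therefore gives a $B$-equivariant embedding
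$$K(i)/K(i+1)\hookrightarrow C_{i+1}.\tag{4}$$

Let $P\subset K$ be the preimage of $\mathcal F_k$, and put $P(i)=P\cap K(i)$. Let $L^i\subset L_k$ be the span of $\delta_k(P(i))$. By (F1), $L^1=L_k$.

We claim that $L^{k+1}=0$. If $\beta\in K(k+1)$, then $\pi(\beta)\equiv1 \bmod u^{k+1}$ on $W$, because $M_g/W$ is torsion-free. Since $\det\pi(\beta)=e^{m\operatorname{ex}(\beta)u}$ and $k+1\ge2$, we get $\operatorname{ex}(\beta)=0$. So $\varphi(\beta)=\pi(\beta)$ and $\delta_k(\beta)=0$.

For $1\le i\le k$, the module $L^i/L^{i+1}$ is a quotient of $(P(i)/P(i+1))\otimes\mathbb Q$. By (4), the latter embeds in $C_{i+1}\subset C_{k+1}$. By (F2), every irreducible summand of $L_k$ thus occurs in the $Sp(H)$-module $C_{k+1}$.

Finally, $C_{k+1}$ is a quotient of $\bigoplus_{s\le k+1}(Y\otimes Y^*)^{\otimes s}$, where $Y=H\oplus\mathbb Q$. All its weights have coordinate sum at most $2k+2$. The highest weight of $E_j$ has coordinate sum $2j$. Hence $j\le k+1$.

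### Step 4: every remaining summand occurs

The restriction of $\pi$ to $B_3$ contains $\pi_{(3)}$ and $\pi_{(2,1)}$. On these, $T_1=(\sigma_1\sigma_2)^6$ acts by $1$ and by $q^6=e^{6u}$ respectively. So two eigenvalues of $\varphi(T_1)$ differ modulo $u^2$, and $L_1\ne0$. Steps 1–3 then force $L_1=E_2$.

Let $\bigoplus L'_k$ be the subalgebra generated by $L_1$. Lemma 3 gives:

* $E_j\subset L'_{j-1}$ for $2\le j\le g$, by (b);
* $E_1\subset L'_2$, by (c);
* if $E_j\subset L'_k$, then $E_j=[E_1,E_j]\subset L'_{k+2}$, by (a).

Thus $L'_k$ contains every $E_j$ allowed by Steps 1–3. So $L'_k=L_k$, and both equal the stated sum. ∎

## 6. Proof of Theorem B

Take $g=2$, so that $B=B_5$, until the last paragraph of the proof. Let $\widetilde G$ be the universal cover of $Sp_4(\mathbb R)$, let $z$ generate the kernel of the covering, and let $\widetilde\Gamma$ be the preimage of $Sp_4(\mathbb Z)$. Hain's non-vanishing result also rests on this kind of central extension. We use the following integral statement.

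**Deligne's theorem [D].** *Every finite-index subgroup of $\widetilde\Gamma$ contains $z^2$.*

### 6.1 Lifting braids

For $c\in H\otimes\mathbb R$, define $\nu_c\in\mathfrak{sp}_4(\mathbb R)$ by $\nu_c(x)=\omega(c,x)c$. Fix the sign of $\omega$ so that $\sigma_i$ acts by $1+\nu_{c_i}$. Taking exponentials in $\widetilde G$, set
$$\Phi:B\to\widetilde\Gamma\times\mathbb Z,\qquad\Phi(\sigma_i)=(\exp\nu_{c_i},1).$$
This is a homomorphism. Indeed, each braid relation says that some word conjugates one generator to another, and $\gamma(\exp\nu_c)\gamma^{-1}=\exp\nu_{\gamma c}$ in $\widetilde G$.

**Lemma 4.** *For a suitable choice of the generator $z$, we have $\Phi(T_1)=(z,12)$ and $\Phi(T_2)=(z^4,40)$. Moreover $\ker\Phi=[B,K]$, and $\Phi(B)$ has finite index in $\widetilde\Gamma\times\mathbb Z$.*

*Proof.* If $\omega(x,y)=1$, then $z=\exp2\pi(\nu_x+\nu_y)$ is a generator, independent of the pair $x,y$.

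On the plane $\langle x,y\rangle$, the element $A(s)=\exp(s\nu_x)\exp(s\nu_y)$ has trace $2-s^2$, so it is elliptic for $0<s<2$. By continuity from $s=0$, it is conjugate in $\widetilde{SL}_2(\mathbb R)$ to $\exp\theta(\nu_x+\nu_y)$, where $s=2\sin(\theta/2)$ and $0<\theta<\pi$.

For $\sigma_1\sigma_2$ we have $s=1$ and $\theta=\pi/3$. This gives $\Phi(T_1)=(z,12)$.

The braid $\sigma_1\sigma_3\sigma_2\sigma_4$ is conjugate to $\sigma_1\sigma_2\sigma_3\sigma_4$, so its tenth power is the central element $T_2$. Its lift is $\exp(\nu_{c_1}+\nu_{c_3})\exp(\nu_{c_2}+\nu_{c_4})$. With suitable orientations, the isotropic pairs $(c_1,c_3)$ and $(c_2,c_4)$ have intersection matrix $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Its singular values are $s_1=2\sin(3\pi/10)$ and $s_2=2\sin(\pi/10)$.

An orthogonal change of either pair preserves the corresponding sum of $\nu$'s. The singular value decomposition therefore writes the lift as $A(s_1)A(s_2)$, in two $\omega$-orthogonal planes. The angles are $3\pi/5$ and $\pi/5$, so the tenth power is $z^3z=z^4$.

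The group $\mathcal I$ is generated by separating twists (Powell). These are all conjugate under $B$, by (F1) and because the stabiliser of a separating curve is transitive on the six Weierstrass points. Hence $K$ is normally generated in $B$ by $T_1$ and $T_2$, and these two elements generate $K/[B,K]$.

Their images under $\Phi$ are central and independent, and $\ker\Phi\subset K$. So $\ker\Phi=[B,K]$. The images span a subgroup of index 8 in $\langle z\rangle\times\mathbb Z$. Together with (F2), this shows that $\Phi(B)$ has finite index. ∎

### 6.2 Unipotent representations

The next lemma is classical. We include a proof.

**Lemma 5.** *Let $U$ be a group of upper unitriangular integer matrices. If an integer matrix $\gamma$ is congruent to an element of $U$ modulo every positive integer, then $\gamma\in U$.*

*Proof.* Let $U_i\subset U$ consist of the matrices whose first $i-1$ superdiagonals vanish. The $i$th superdiagonal embeds $U_i/U_{i+1}$ in a free abelian group of finite rank. Lift bases of these quotients, and list the lifts $\gamma_1,\dots,\gamma_s$ in order of increasing $i$.

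Every element of $U$ has the form $\gamma_1^{a_1}\cdots\gamma_s^{a_s}$ with $a_l\in\mathbb Z$. The entries are integer-valued polynomials in the $a_l$, so this expression extends continuously to $\widehat{\mathbb Z}^s$. By compactness, $\gamma$ has such an expression with $a_l\in\widehat{\mathbb Z}$.

The first superdiagonal of $\gamma$ is a combination of linearly independent integer vectors, whose coefficients are the exponents belonging to $U_1/U_2$. By Cramer's rule, each of these exponents has a nonzero integer multiple lying in $\mathbb Z$. Since $\widehat{\mathbb Z}/\mathbb Z$ is torsion-free, they are integers. Cancel these factors on the left and repeat with the next superdiagonal. ∎

**Proposition 6.** *Let $r$ be a representation of $B_5$ by integer matrices such that $r(K)$ is upper unitriangular. Then $\ker r$ meets the coset $T_1^{-10}T_2^{3}\,[B,K]$.*

*Proof.* Put $\beta_0=T_1^{-10}T_2^3$. By Lemma 4, $\Phi(\beta_0)=(z^2,0)$.

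For $l\ge1$, the subgroup $B'=[B,K]\cdot\ker(r\bmod l)$ has finite index in $B$. So $\Phi(B')\cap(\widetilde\Gamma\times0)$ has finite index in $\widetilde\Gamma\times 0$. By Deligne's theorem it contains $(z^2,0)$. Since $B'\supset\ker\Phi$, we get $\beta_0\in B'$.

Thus $r(\beta_0)$ is congruent to an element of $r([B,K])$ modulo every $l$. By Lemma 5, $r(\beta_0)\in r([B,K])$. ∎

### 6.3 The Casson invariant on $\mathcal F_2$

We use two facts from [M]. First, $\lambda$ is a homomorphism on the group generated by separating twists. Second, suppose $c$ bounds a genus-one subsurface with symplectic basis $a,b$. Then Casson's surgery formula gives, for the twist $T_c$,
$$\lambda(T_c)=\epsilon\det\big(\ell|_{\langle a,b\rangle}\big).$$
Here $\ell$ is the Seifert form of the Heegaard surface, and $\epsilon=\pm1$ depends only on orientation conventions. The next lemma makes Morita's decomposition of $\lambda$ explicit in genus two.

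**Lemma 7.** *On $\mathcal F_2$ we have $d=10\,\epsilon\lambda$.*

*Proof.* Choose the symplectic basis adapted to the two handlebodies. Up to an overall sign, $\ell(x_i,y_j)=\delta_{ij}$, and $\ell$ vanishes on all other ordered pairs of basis vectors. Then $\det(\ell|_{\langle a,b\rangle})=\alpha\alpha'$, where $\alpha$ and $\alpha'$ are the coefficients of $\xi=x_1\wedge x_2$ and $y_1\wedge y_2$ in $a\wedge b$.

Give $\Lambda^2H$ the wedge pairing, with volume element $x_1\wedge y_1\wedge x_2\wedge y_2$. Put
$$v=a\wedge b-\tfrac12(x_1\wedge y_1+x_2\wedge y_2)\in V,$$
and let $P_v$ be the orthogonal projection onto $v$. The matrix computed in [K, §5.1], with $u=5h$, says that $\delta_1(T_c)=\frac65-6P_v$.

We have $(v,v)=-\frac12$ and $(v,\xi)=-\alpha'$, so $P_v\xi=2\alpha'v$. Let $\kappa(A)$ be the coefficient of $\xi$ in $A\xi$. Then $\kappa(\delta_1T_c)=\frac65-12\alpha\alpha'$. Separating twists generate $\mathcal I$, so
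$$\kappa\circ\delta_1=\tfrac65\,d-12\,\epsilon\lambda\quad\text{on }\mathcal I.$$
The left side vanishes on $\mathcal F_2$. ∎

### 6.4 Conclusion

The filtrations are decreasing, so we may fix $k\ge2$. The group $B_5$ acts on the free group $F=\pi_1(\Sigma_{2,1})$, where $\Sigma_{2,1}$ is a neighbourhood of $c_1\cup\dots\cup c_4$. Let $r$ be the direct sum of:

* the action (2) on words of length five, over $\mathbb Z[q]/(q+1)^k$;
* the action on $\mathbb ZF/I^{k+1}$, where $I$ is the augmentation ideal.

The filtrations by powers of $q+1$ and of $I$ have free abelian quotients of finite rank, on which $K$ acts trivially. So $r(K)$ is unitriangular in a suitable basis.

Proposition 6 gives $\beta\in T_1^{-10}T_2^3[B,K]$ with $r(\beta)=1$. Note that $\operatorname{ex}(\beta)=0$. By Lemma 1, the image $f\in\mathcal I$ of $\beta$ lies in $\mathcal F_k$. By Magnus's theorem $F\cap(1+I^{k+1})=\gamma_{k+1}F$, the braid $\beta$ acts trivially on $F/\gamma_{k+1}F$. So $f\in J_k$ as well.

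The homomorphism $d$ is conjugation invariant, and $T_2$ is trivial in $\mathcal H_2$. Hence $d(f)=-10$. Lemma 7 now gives $d(\mathcal F_k)=10\mathbb Z$, which proves part 2. It also gives $\lambda(f^a)=-\epsilon a$ for all $a\in\mathbb Z$, which proves part 1 for $g=2$.

For $g>2$, regard $\beta$ as an element of $B_{2g+1}$. In (2) it affects only the first five letters, so it acts trivially on $M_g/u^kM_g$. Its exponent sum is zero, so its image lies in $\mathcal F_k$ by Lemma 1. This image is supported in $\Sigma_{2,1}$ and acts trivially on $F/\gamma_{k+1}F$, so it lies in $J_k$. Stabilisation does not change the reglued manifold, so the powers of $\beta$ again realise every integer value of $\lambda$. ∎
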